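\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\E{{\bf E}}
\def\P{{\bf P}}
\def\TT{{\bf T}}
\def\GW{{\tt GW}}
\def\rt{{\bf 0}}
\def\one{{\bf 1}}

\begin{document}

\begin{center}
{\large \bf Invasion and Limit-Uniform Measures on Galton-Watson Trees:\\
A Short Proof of Equivalence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Invasion percolation on a Galton-Watson tree selects a ray from the root. Michelen, Pemantle and Rosenberg proved that the law of this ray is absolutely continuous with respect to the limit-uniform measure, provided that the offspring distribution has enough moments and that single children are rare enough. We give a short proof that needs only finite variance and shows that the two measures are equivalent. Given the pivot values along the ray, the pieces of the tree hanging from it are independent, and Kakutani's theorem compares them with the pieces of the size-biased tree.
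\end{abstract}

\noindent{\bf Keywords}: Backbone, invasion percolation, Kakutani's theorem, limit uniform, pivot, size-biased tree.

\section{Introduction}

How close to uniform is a path to infinity that is found by a greedy search of a random tree? On a Galton-Watson tree $T$, the standard of uniformity is the \emph{limit-uniform measure} $\mu_T$, which weights each vertex by its asymptotic share of the distant generations.

The search we consider is invasion percolation \cite{WW}. The vertices carry independent uniform weights, and a cluster grows from the root by repeatedly absorbing its lightest neighbor. The final cluster contains a single ray $\gamma$, called the \emph{backbone}, whose law given $T$ is the \emph{invasion measure} $\nu_T$. On regular trees, Angel, Goodman, den Hollander and Slade \cite{AGHS} described the cluster through the forward maxima of the weights along $\gamma$, and proved that its law is singular to that of the incipient infinite cluster. In that setting $\nu_T=\mu_T$ by symmetry. On a random tree the two measures generally differ.

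Michelen, Pemantle and Rosenberg \cite{MPR} compared them for an offspring variable $Z\ge1$ with mean $m>1$ and finite variance. Their main result, \cite[Theorem~1.1]{MPR}, states that $\nu_\TT\ll\mu_\TT$ almost surely if in addition $Z$ has $p$ moments and
\begin{equation}\label{eq:old}
2p^2q^2+(3p^2+5p)q+(-p^2+11p-4)<0,\qquad q:=\frac{\log m}{\log(1/\P[Z=1])}.
\end{equation}
We prove a stronger conclusion without these additional hypotheses.

\begin{thm}\label{th:main}
Let $\TT$ be a Galton-Watson tree whose offspring variable satisfies $Z\ge1$, $m:=\E Z>1$ and $\E Z^2<\infty$. Then, almost surely, $\nu_\TT\ll\mu_\TT$ and $\mu_\TT\ll\nu_\TT$.
\end{thm}

The proof in \cite{MPR} estimates how the two measures split at each backbone vertex of a fixed tree. This calls for dual pivots, for an approximation of near-critical survival probabilities with a quantitative relative error, and for lower tail bounds on the martingale limit. We avoid all three by comparing joint laws of the tree and the ray, and conditioning on the tree only afterwards.

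In outline, a tree with a distinguished ray is the same thing as a sequence of \emph{bushes}, one hanging from each vertex of the ray. For a limit-uniform ray in the size-biased tree, the bushes are IID. For the backbone, they are independent once we are given the \emph{pivots} $\beta_n$, where $\beta_n$ is the supremum of the backbone weights beyond level $n$. The law of the $n$th bush is then tilted by the probability that this bush fails to percolate at parameter $\beta_n$. For a bush of degree $d$, that probability differs from $1$ by roughly $d/n$ at most. Kakutani's criterion involves the \emph{square} of this difference, and $\sum_n\min\{1,d^2/n^2\}\le 2d$. The degree $d$ is size-biased, so it has finite mean when $\E Z^2<\infty$.

Several ingredients come from earlier work. The size-biased tree with a distinguished ray is that of Lyons, Pemantle and Peres \cite{LPP}. Our backbone decomposition, Proposition~\ref{pr:decomp}, is a version of \cite[Proposition~2.1]{AGHS}, which was extended to Galton-Watson trees by G\"undlach and van der Hofstad \cite{GH}; related Markov properties appear in \cite[Section~4]{MPR}. The decompositions in \cite{AGHS,GH} describe the invaded part of each bush, whereas we keep the whole bush and forget its weights. The idea of summing squared discrepancies along the backbone is from \cite{MPR}, as are estimates similar to Lemmas~\ref{lem:L2} and~\ref{lem:decay}, for which we give direct proofs. We quote only Kakutani's theorem and two textbook facts about branching processes.

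Section~\ref{sec:prelim} identifies the backbone and reduces the theorem to a statement about bushes. Section~\ref{sec:g} bounds the second moment of the survival probability. Section~\ref{sec:pivots} treats the bushes and pivots along the backbone, and Section~\ref{sec:proof} applies Kakutani's theorem. A list of notation follows the references.

\section{Construction and preliminaries}\label{sec:prelim}

\subsection{Galton-Watson trees and their bushes}

Vertices are finite words in the positive integers, with the empty word $\rt$ as root. A word $v$ of length $|v|=n$ has ancestral line $\rt=v_0,v_1,\dots,v_n=v$. To every word attach a copy $\deg_v$ of $Z$ and a weight $U_v$ uniform on $[0,1]$, all independent. The children of $v$ are the words $vj$ with $1\le j\le\deg_v$. Let $\TT(v)$ be the tree grown from $v$ in this way, relabeled to have root $\rt$. Let $\TT:=\TT(\rt)$, and denote its law by $\GW$. A \emph{ray} is an infinite path in which each vertex is a child of the preceding one; it starts at the root unless we say otherwise.

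Let $W(v)$ be the limit of $m^{-n}$ times the size of generation $n$ of $\TT(v)$, and let $W:=W(\rt)$. Since $Z\ge1$ and $\E Z^2<\infty$, this limit exists and is positive almost surely, and $\E W=1$ \cite[Chapter~I]{AN}. The limit-uniform measure on rays is given by
\begin{equation}\label{eq:mu}
\mu_\TT\{\xi:v\in\xi\}=m^{-|v|}\,W(v)/W,\qquad v\in\TT .
\end{equation}

\begin{defn}[bushes]
A \emph{bush} consists of integers $1\le i\le d$ and trees $t_j$ for $j\in\{1,\dots,d\}\setminus\{i\}$. Along a ray $\xi$, bush number $k\ge0$ records the number $d$ of children of $\xi_k$, the position $i$ of $\xi_{k+1}$ among them, and the unweighted subtrees at the other children. Let $Q$ be the probability law on bushes under which each pair $(d,i)$ has probability $\P[Z=d]/m$ and, given this pair, the $t_j$ are independent with law $\GW$.
\end{defn}

Listing the bushes is a bijection, measurable in both directions, from pairs $(T,\xi)$ to sequences of bushes. We use it to identify the two spaces.

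In the same way, the path to a vertex $v\in\TT$ of depth $n$ has bushes $B^v=(B^v_0,\dots,B^v_{n-1})$. These bushes, and the event $\{v\in\TT\}$, depend only on the degrees outside the subtree at $v$. For measurable $H\ge0$ we have
\begin{equation}\label{eq:count}
\sum_{|v|=n}\E\big[\one_{v\in\TT}\,H(B^v)\big]=m^n\int H\,dQ^n .
\end{equation}
Indeed, summing over $v$ means summing over the positions $i_0,\dots,i_{n-1}$. Prescribed degrees $d_k\ge i_k$ along the path have probability $\prod_k\P[Z=d_k]$, and given them the side trees are independent with law $\GW$.

\subsection{Percolation and the backbone}

The \emph{pivot} $\beta(v)$ is the least $p$ for which some ray starting at $v$ has all its weights, other than $U_v$, at most $p$. The least value exists by K\"onig's lemma. Write $x\vee y$ for $\max\{x,y\}$ and set $\alpha(v):=U_v\vee\beta(v)$. Then
\begin{equation}\label{eq:min}
\beta(v)=\min\{\alpha(w):w\text{ is a child of }v\}.
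\end{equation}
Let $g(T,p)$ be the probability that $\beta(\rt)\le p$ on the fixed tree $T$, that is, the survival probability of Bernoulli$(p)$ percolation on $T$. The distribution functions of $\beta(v)$ and $\alpha(v)$ are, respectively,
$$g(p):=\E\, g(\TT,p)\qquad\text{and}\qquad\theta(p):=p\,g(p).$$
Under $\P$, the percolation cluster of the root is a Galton-Watson tree with $\mathrm{Bin}(Z,p)$ offspring. By the extinction criterion \cite[Chapter~I]{AN}, $g(p)>0$ if and only if $p>p_c:=1/m$.

\begin{lem}\label{lem:lip}
The law of $\alpha(v)$ has a density bounded by $K:=m^2/\P[Z>1]$, and $g$ is continuous on $[0,1]$.
\end{lem}

\begin{proof}
By \eqref{eq:min},
\begin{equation}\label{eq:fixed}
g(p)=1-\E\big[(1-\theta(p))^Z\big]=\theta(p)\sum_{j\ge0}\P[Z>j]\,(1-\theta(p))^j .
\end{equation}
Hence $1/p=\sum_{j\ge0}\P[Z>j](1-\theta(p))^j$ for $p>p_c$. This also holds at $p_c$, where both sides equal $m$. For $p_c\le a<b\le1$, subtract the identity at $b$ from the identity at $a$. Every term of the difference is nonnegative, and keeping only $j=1$ gives
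$$\P[Z>1]\,\big(\theta(b)-\theta(a)\big)\le\frac1a-\frac1b\le m^2(b-a).$$
As $\theta$ vanishes on $[0,p_c]$, it is $K$-Lipschitz on $[0,1]$. Continuity of $g$ follows from \eqref{eq:fixed}.
\end{proof}

In particular, almost surely all values of $\alpha$ and $\beta$ are less than $1$, and siblings have distinct values of $\alpha$. We work on this event from now on.

The invasion starts from $\{\rt\}$ and at each step adds the vertex of least weight on the outer boundary of the current set in $\TT$. Let $I$ be the set of all vertices eventually invaded.

\begin{lem}\label{lem:greedy}
The cluster $I$ contains exactly one ray $\gamma$, and $\gamma_{k+1}$ is the child of $\gamma_k$ that minimizes $\alpha$.
\end{lem}

\begin{proof}
Being an infinite, locally finite tree, $I$ contains a ray. Let $\xi$ be any ray in $I$ and let $w$ be any child of $\xi_k$. Some ray starting at $w$ has all its weights, including $U_w$, at most $\alpha(w)$. Once $\xi_k$ has been invaded, the boundary always contains a vertex of that ray, so no weight above $\alpha(w)$ is invaded afterwards. The vertices $\xi_{k+1},\xi_{k+2},\dots$ are all invaded afterwards, so $\alpha(\xi_{k+1})\le\alpha(w)$. Since there are no ties, this determines $\xi$.
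\end{proof}

Let $\nu_\TT$ be the conditional law of $\gamma$ given $\TT$, let $B_0,B_1,\dots$ be the bushes along $\gamma$, and put $\beta_k:=\beta(\gamma_k)$. By Lemma~\ref{lem:greedy} and \eqref{eq:min},
\begin{equation}\label{eq:rec}
\beta_k=\alpha(\gamma_{k+1})=U_{\gamma_{k+1}}\vee\beta_{k+1},\qquad\text{so}\qquad 1>\beta_0\ge\beta_1\ge\cdots .
\end{equation}

\subsection{A criterion for equivalence}

Write $\sim$ for mutual absolute continuity, and $Q^\infty$ for the law of an IID sequence of bushes with law $Q$.

\begin{lem}\label{lem:crit}
If the law of $(B_k)_{k\ge0}$ is equivalent to $Q^\infty$, then $\nu_\TT\sim\mu_\TT$ almost surely.
\end{lem}

\begin{proof}
Let $H\ge0$ be a function of the first $n$ bushes of $(T,\xi)$. The variable $W(v)$ has mean one and is independent of $\one_{v\in\TT}H(B^v)$. So \eqref{eq:mu} and \eqref{eq:count} give
$$\E\Big[W\int H\,d\mu_\TT\Big]=m^{-n}\sum_{|v|=n}\E\big[\one_{v\in\TT}\,H(B^v)\,W(v)\big]=\int H\,dQ^n .$$
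Thus $Q^\infty$ is the measure $W(T)\,\mu_T(d\xi)\,\GW(dT)$. The law of $(B_k)$ is $\nu_T(d\xi)\,\GW(dT)$, and by hypothesis it has a strictly positive density $R(T,\xi)$ with respect to $Q^\infty$. Comparing the masses of the sets $\{T\in A,\ v\in\xi\}$, for arbitrary measurable $A$, shows that for each word $v$,
$$\nu_T\{\xi:v\in\xi\}=\int_{\{\xi\,:\,v\in\xi\}}R(T,\xi)\,W(T)\,\mu_T(d\xi)\qquad\text{for $\GW$-almost every }T .$$
There are countably many words, and these cylinder sets determine a measure on rays. Hence $\nu_\TT$ almost surely has the positive density $W R(\TT,\cdot)$ with respect to $\mu_\TT$.
\end{proof}

To verify the hypothesis we use the following half of Kakutani's dichotomy.

\begin{thm}[Kakutani \cite{Kak}]\label{th:kak}
Let $Q$ be any probability measure and let $\rho_0,\rho_1,\dots$ be strictly positive probability densities with respect to $Q$. If $\sum_n\int(1-\sqrt{\rho_n})^2\,dQ<\infty$, then $\bigotimes_n(\rho_n\,dQ)\sim Q^\infty$.
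\end{thm}

\section{The survival function given the tree}\label{sec:g}

We need just one estimate on the random variable $g(\TT,p)$; compare \cite[Proposition~3.3]{MPR}.

\begin{lem}\label{lem:L2}
There is a constant $C<\infty$ such that $\E[g(\TT,p)^2]\le C\,g(p)^2$ for all $p\in[0,1]$.
\end{lem}

\begin{proof}
A union bound gives $g(\TT,p)\le p\sum_w g(\TT(w),p)$, summed over the children of the root. Squaring and taking expectations, we see that $s:=\E[g(\TT,p)^2]\le 1$ satisfies
$$s\le mp^2s+\E[Z(Z-1)]\,g(p)^2 .$$
Fix $p_*$ with $1/m<p_*<1/\sqrt m$. For $p\le p_*$ we obtain $s\le \E[Z(Z-1)]\,g(p)^2/(1-mp_*^2)$. For $p>p_*$ we have $s\le1\le g(p)^2/g(p_*)^2$, where $g(p_*)>0$ because $p_*>p_c$.
\end{proof}

\section{Pivots and bushes on the backbone}\label{sec:pivots}

\subsection{Conditional independence}

For $p\in[0,1)$ and a bush $B=(d,i,(t_j))$, define
$$F_p(B):=\prod_{j\ne i}\big(1-p\,g(t_j,p)\big),\qquad f(p):=\int F_p\,dQ,\qquad dQ_p:=\frac{F_p}{f(p)}\,dQ .$$
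Thus $F_p(B)$ is the probability, over the weights, that the root of every $t_j$ has $\alpha>p$. Both $F_p(B)$ and $f(p)$ lie in $(0,1]$ and are nonincreasing in $p$.

For a word $v$ of length $n\ge1$, define $b^v=(b^v_0,\dots,b^v_n)$ by
$$b^v_n:=\beta(v),\qquad b^v_k:=U_{v_{k+1}}\vee b^v_{k+1}\quad(0\le k<n).$$
The law of $b^v$ depends only on $n$. Let $b=(b_0,\dots,b_n)$ have this law.

\begin{pr}\label{pr:decomp}
{\rm(i)} For $n\ge1$ and measurable $J\ge0$,
$$\E\, J(\beta_0,\dots,\beta_n)=m^n\,\E\Big[J(b)\prod_{k<n}f(b_k)\Big].$$
{\rm(ii)} Given the whole sequence $(\beta_k)$, the sequence $(B_k)$ has law $\bigotimes_{k\ge0}Q_{\beta_k}$.
\end{pr}

\begin{proof}
Let $v\in\TT$ have depth $n$. We claim that $\gamma_n=v$ if and only if
\begin{equation}\label{eq:event}
\alpha(w)>b^v_k\quad\text{for every $k<n$ and every child $w\ne v_{k+1}$ of }v_k ,
\end{equation}
and that in this case $(\beta_0,\dots,\beta_n)=b^v$. If $\gamma_n=v$, then \eqref{eq:rec} gives $\beta_k=b_k^v$ for all $k\le n$, and Lemma~\ref{lem:greedy} gives \eqref{eq:event}. Conversely, assume \eqref{eq:event} and induct backward from $\beta(v_n)=b_n^v$. If $\beta(v_{k+1})=b^v_{k+1}$, then $\alpha(v_{k+1})=b^v_k$. So $v_{k+1}$ is the child of $v_k$ minimizing $\alpha$, and $\beta(v_k)=b^v_k$. By Lemma~\ref{lem:greedy}, $\gamma_n=v$.

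Now fix a word $v$ of length $n$. Condition on all the degrees, and on the weights of $v$, its ancestors and its descendants. This determines $b^v$. The variables $\alpha(w)$ in \eqref{eq:event} depend on disjoint sets of the remaining weights, so the conditional probability that $\gamma_n=v$ is
$$\one_{v\in\TT}\prod_{k<n}F_{b^v_k}(B^v_k).$$
The vector $b^v$ is independent of the degrees outside the subtree at $v$, which determine $\{v\in\TT\}$ and $B^v$. We may therefore hold its value fixed while summing over $v$ by \eqref{eq:count}. Since $F_p\,dQ=f(p)\,dQ_p$, we obtain, for measurable $J,H\ge0$,
$$\E\big[J(\beta_0,\dots,\beta_n)\,H(B_0,\dots,B_{n-1})\big]
=m^n\,\E\Big[J(b)\prod_{k<n}f(b_k)\int H\,d(Q_{b_0}\otimes\dots\otimes Q_{b_{n-1}})\Big].$$
Taking $H=1$ proves (i). By (i), the right side equals
$$\E\Big[J(\beta_0,\dots,\beta_n)\int H\,d(Q_{\beta_0}\otimes\dots\otimes Q_{\beta_{n-1}})\Big].$$
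As $n$ is arbitrary, the joint law of the two sequences agrees with the law described in (ii) on all cylinder sets, and (ii) follows.
\end{proof}

\subsection{Decay of the pivots}

\begin{lem}\label{lem:decay}
For $n\ge1$ and $p\in[0,1]$ we have $\P[\beta_n>p]\le e^{-ng(p)/K}$. Consequently,
$$\E[g(\beta_n)^2]\le 2K^2/n^2 .$$
\end{lem}

\begin{proof}
In Proposition~\ref{pr:decomp}(i) we have $b_{n-1}=U\vee b_n$, where $U$ is uniform and independent of $b_n$. Here $b_n$ has distribution function $g$, and $b_{n-1}$ has distribution function $\theta$. The earlier coordinates are functions of $b_{n-1}$ and of further independent uniform variables. Integrating those variables out leaves a function $h$, with $0\le h\le m^n$, such that
$$\E\,J(\beta_{n-1},\beta_n)=\E\big[J(U\vee b_n,\,b_n)\,h(U\vee b_n)\big]\qquad\text{for all measurable }J\ge0 .$$
The event $\{U\vee b_n>p\ge b_n\}$ equals $\{U>p\ge b_n\}$, and on it $U\vee b_n=U$. Therefore
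$$\P[\beta_{n-1}>p\ge\beta_n]=g(p)\int_p^1h(x)\,dx\ \ge\ \frac{g(p)}K\int_p^1h\,d\theta=\frac{g(p)}K\,\P[\beta_{n-1}>p],$$
where the inequality is Lemma~\ref{lem:lip}. Since $\beta_n\le\beta_{n-1}$, this says that
$$\P[\beta_n>p]\le\big(1-g(p)/K\big)\,\P[\beta_{n-1}>p],$$
and iteration gives the first assertion.

By continuity, each $x\in(0,1)$ equals $g(p)$ for some $p$, and $g(\beta_n)>x$ then forces $\beta_n>p$. Hence $\E[g(\beta_n)^2]\le\int_0^\infty2x\,e^{-nx/K}\,dx=2K^2/n^2$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Put $D(p):=\int(1-F_p)^2\,dQ$. For every bush,
$$0\le1-F_p\le\min\Big\{1,\ \sum_{j\ne i}g(t_j,p)\Big\}.$$
Given $d$, the sum has second moment at most $Cd^2g(p)^2$ under $Q$, by the Cauchy-Schwarz inequality and Lemma~\ref{lem:L2}. The degree $d$ has $Q$-probability $d\,\P[Z=d]/m$, so
$$D(p)\le\sum_{d\ge1}\frac{d\,\P[Z=d]}m\,\min\{1,\,Cd^2g(p)^2\}.$$
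Let $c:=K\sqrt{2C}$. By Lemma~\ref{lem:decay},
$$\sum_{n\ge1}\E\min\{1,\,Cd^2g(\beta_n)^2\}\le\sum_{n\ge1}\min\Big\{1,\frac{c^2d^2}{n^2}\Big\}\le\int_0^\infty\min\Big\{1,\frac{c^2d^2}{x^2}\Big\}\,dx=2cd .$$
It follows that
\begin{equation}\label{eq:sum}
\E\sum_{n\ge1}D(\beta_n)\le\frac{2c\,\E Z^2}m<\infty .
\end{equation}

Next, $(1-\sqrt x)^2\le(1-x)^2$ for $x\ge0$, and a variance is at most the second moment about $1$. Thus
$$\int\Big(1-\sqrt{F_p/f(p)}\Big)^2dQ\le\frac{{\rm Var}_Q(F_p)}{f(p)^2}\le\frac{D(p)}{f(p)^2}.$$
By \eqref{eq:rec}, $f(\beta_n)\ge f(\beta_0)>0$ for every $n$. Together with \eqref{eq:sum}, this shows that the densities $\rho_n=F_{\beta_n}/f(\beta_n)$ almost surely satisfy the hypothesis of Theorem~\ref{th:kak}. Hence
$$\bigotimes_{n\ge0}Q_{\beta_n}\sim Q^\infty\qquad\text{almost surely}.$$
By Proposition~\ref{pr:decomp}(ii), the law of $(B_n)$ is the average of these product measures, so it too has the same null sets as $Q^\infty$. Lemma~\ref{lem:crit} now gives $\nu_\TT\sim\mu_\TT$ almost surely. \qed

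\section*{Notation}

\begin{tabular}{ll}
$Z$, $m$, $p_c$ & offspring variable, its mean, and $1/m$\\
$\TT$, $\GW$, $W$ & the random tree, its law, and its martingale limit\\
$\mu_\TT$, $\nu_\TT$ & limit-uniform measure and invasion measure\\
$U_v$, $\beta(v)$, $\alpha(v)$ & weight of $v$, pivot of $v$, and their maximum\\
$g(T,p)$ & survival probability of $p$-percolation on $T$\\
$g$, $\theta$ & distribution functions of $\beta(v)$ and $\alpha(v)$\\
$\gamma_n$, $\beta_n$, $B_n$ & $n$th vertex, pivot and bush of the backbone\\
$Q$, $Q_p$ & size-biased law of a bush, and its tilt by $F_p$\\
$F_p$, $f(p)$ & probability that a bush fails to percolate, and its $Q$-mean
\end{tabular}

\end{document}
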